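\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ppt}{ppt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ann}{Ann}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
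\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[All thresholds of lifts of rational double points]{The complete list of perfectoid pure thresholds of lifts of rational double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all perfectoid pure thresholds of lifts of rational double points, for every residue characteristic $p$ and every ramification index $e$, allowing imperfect $F$-finite residue fields.
For $p=2$ and $e=1$, this answers a problem left open by Takamatsu and Yoshikawa.
The main step is a closed formula for the threshold of an arbitrary lift of type $D$.
We also show that all lifts are perfectoid pure if and only if $e<p$ or $p\ge 7$.
\end{abstract}

\maketitle

\section{Introduction}

Perfectoid purity \cite{BMP} extends $F$-purity to rings of mixed characteristic.
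For a perfectoid pure ring $R$, Yoshikawa \cite{Yos1}, \cite{Yos2} studied the \emph{perfectoid pure threshold} $\ppt(R,p)$, a counterpart of the $F$-pure threshold of \cite{TW}.
It is not determined by $R/pR$, so one may ask which values it takes on the lifts of a given class of singularities.
For rational double points (RDPs), Takamatsu and Yoshikawa obtained the following.

\begin{theorem}[{\cite[Theorem~A]{TY}}]\label{thm:TY}
Fix an algebraically closed field $k$ of characteristic $p>0$, and let $\Sigma$ be the set of the numbers $\ppt(R,p)$, where $R$ runs over the $W(k)$-lifts of RDPs over $k$.
Then $\Sigma$ consists of rational numbers, has no infinite ascending chain, and has no nonzero accumulation point.
For $p=2$ it contains $1/N$ for every integer $N\ge1$.
\end{theorem}

\noindent
They list $\Sigma$ for odd $p$.
For $p=2$ they leave its determination open \cite[Example~5.2]{TY}, the obstacle being the general lift of type $D$.

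In this paper we determine $\Sigma$, and we solve the same problem with no assumption that the lift is unramified or that the residue field is perfect.
A \emph{lift of ramification index} $e\in\Z_{\ge1}\cup\{\infty\}$ of a complete local ring $\ol R$ of characteristic $p$ is a complete Noetherian local ring $R$ together with a nonzerodivisor $\pi$ such that
\[
R/\pi R\simeq\ol R\qquad\text{and}\qquad pR=\pi^eR .
\]
Here $\pi^\infty:=0$, so one-parameter deformations in characteristic $p$ are included.

For integers $N\ge1$ and $i\ge0$, let $j_i(N)\in\{1,\dots,N\}$ be congruent to $2^i$ modulo $N$.
For an integer $\rho\ge1$, put
\begin{equation}\label{eq:lambda}
\lambda(N,\rho):=
\begin{cases}
2^{-i}\lceil 2^i/N\rceil & \text{if $i$ is the least index with $j_i(N)>\rho$},\\
1/N & \text{if there is no such index},
\end{cases}
\end{equation}
and let $\Lambda:=\{\lambda(N,\rho)\mid N,\rho\ge1\}$.

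\begin{theoremA}[Section~\ref{sec:final}]\label{thm:A}
Let $\Sigma_{p,e}$ be the set of the thresholds $\ppt(R,\pi)$ of all perfectoid pure lifts of ramification index $e$ of $F$-finite RDPs of characteristic $p$.
Then $\Sigma_{p,e}$ is as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|l|}
\hline
p & e & \Sigma_{p,e}\\ \hline
2 & 1 & \Lambda\\
2 & \ge2 & \Lambda\cup\{0\}\\ \hline
3 & 1 & \{1,\frac23,\frac58,\frac59\}\\
3 & 2 & \{1,\frac23,\frac12,\frac13,\frac14,\frac29,\frac18,\frac19\}\\
3 & \ge3 & \{1,\frac23,\frac12,\frac13,0\}\\ \hline
5 & \text{any} & \{1-\frac s5\mid 0\le s\le 4,\ s\le e\}\cup\{1-\frac s4\mid 0\le s\le 4,\ s<e\}\quad(s\in\Z)\\ \hline
\ge7 & \text{any} & \{1\}\\ \hline
\end{array}
\]
Every element of $\Sigma_{p,e}$ is attained by a flat lift over any prescribed complete discrete valuation ring of ramification index $e$ with algebraically closed residue field of characteristic $p$.
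Moreover, all lifts of ramification index $e$ of $F$-finite RDPs of characteristic $p$ are perfectoid pure if and only if $e<p$ or $p\ge7$.
\end{theoremA}

\noindent
In particular $\Sigma=\Sigma_{p,1}$.
For $p=2$ this set is a decreasing sequence tending to $0$, which begins
\[
1,\ \tfrac12,\ \tfrac13,\ \dots,\ \tfrac1{10},\ \tfrac3{32},\ \tfrac1{11},\ \tfrac1{12},\ \tfrac5{64},\ \tfrac1{13},\ \dots
\]
(Remark~\ref{rem:Lambda}).
The first two rows of the table come from the next result.

\begin{theoremA}[Theorem~\ref{thm:D} and Corollary~\ref{cor:D}]\label{thm:B}
Let $\ol R$ be an RDP of type $D^r_{2n}$ or $D^r_{2n+1}$ over an algebraically closed field of characteristic $2$, with $m:=n-r\ge2$.
The thresholds of its perfectoid pure lifts of ramification index $e$ form the set
\[
\{\lambda(m,\rho)\mid 1\le\rho\le n/2\}\ \cup\
\begin{cases}
\{\lambda(2m-1,\rho)\mid 1\le\rho\le n-1\} & \text{if $e=1$},\\
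\{0\} & \text{if $e\ge2$}.
\end{cases}
\]
The threshold of each individual lift is given by an explicit formula in the orders of four power series read off from its equation modulo $\pi^2$.
\end{theoremA}

\noindent
For $e=1$, it is shown in \cite[Theorems~4.6 and~4.10]{TY} that this set is finite.
Two particular lifts, which produce the values $1/(2m-1)$ and $1/m$, are studied in \cite[Theorems~4.7 and~4.11]{TY}.
Our recursion in Section~\ref{sec:D} is a digit-by-digit form of the one used there.

The Fedder-type criteria of \cite{Yos1}, \cite{Yos2}, and \cite{TY} require an unramified ambient ring.
In Section~\ref{sec:crit} we tilt the equation instead, and obtain a criterion valid for every $e$.
The approximation of the tilt that we use is a ramified version of computations in \cite[Section~4]{Yos2} and \cite[Section~3]{Yam}.
See \cite{BJP} for the effect of ramification on the related plus-pure threshold.
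Sections~\ref{sec:E} and~\ref{sec:D} treat the types $E$ and $D$.
The only computation that we import from \cite{TY} is that of type $E$ with $(p,e)=(2,1)$.
In Section~\ref{sec:final} we reduce to algebraically closed residue fields by moving the coefficient field.

\section{Tilting and the perfectoid pure threshold of \texorpdfstring{$\pi$}{pi}}\label{sec:crit}

\subsection{Definition and a membership test}

By an \emph{RDP} we mean a two-dimensional complete normal local ring that is a rational singularity of multiplicity two.
All RDPs below are $F$-finite of characteristic $p$.

\begin{definition}[cf.\ {\cite[Introduction]{Yos2}}]
Let $(R,\pi)$ be a lift and let $\alpha\in\Z[1/p]_{\ge0}$.
We call $(R,\pi^\alpha)$ \emph{perfectoid pure} if, for some expression $\alpha=i/p^n$, there are a perfectoid $R$-algebra $B$ and a $p^n$-th root $\varpi\in B$ of $\pi$ such that the $R$-linear map $R\to B$, $1\mapsto\varpi^i$, is pure.
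The case $\alpha=0$ is the perfectoid purity of $R$.
When it holds, $\ppt(R,\pi)$ is the supremum of all such $\alpha$.
\end{definition}

We use the following standard facts.
\begin{itemize}
\item Every perfectoid ring has a $p$-completely faithfully flat perfectoid extension in which every monic polynomial has a root (Andr\'e's lemma, \cite[Theorem~7.14]{BS}).
\item Perfectoid rings are reduced. They are stable under $p$-completed tensor products, and under $p$-completed quotients by a compatible system of $p$-power roots of an element \cite[Section~2.1]{CS}.
\item A $p$-complete and $p$-completely flat algebra over a Noetherian ring is flat \cite[Lemma~5.15]{Bha}.
\end{itemize}

\begin{notation}\label{not:lift}
Let $(R,\pi)$ be a lift of ramification index $e$ of an RDP $\ol R=S/(f_0)$, where $S=K[[x,y,z]]$, and put $\n=(x,y,z)S$.
Let $\cO$ be a Cohen ring of $K$ and $\fS:=\cO[[t,x,y,z]]$.
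The map $S\to\ol R$ lifts to a surjection $\fS\to R$ with $t\mapsto\pi$.
Its kernel contains
\[
d:=vt^e-p
\]
for some $v\in\fS^\times$, where $t^\infty:=0$.
The ring $A:=\fS/(d)$ is regular of dimension four, with maximal ideal $\m=(t,x,y,z)$.
Since $\pi$ is a nonzerodivisor, $R=A/(f)$ for some lift $f\in\fS$ of $f_0$.

Let $\phi$ be the Frobenius lift of $\fS$ that raises $t,x,y,z$ and fixed lifts of a $p$-basis of $K$ to their $p$-th powers, and put $\Delta(a):=(a^p-\phi(a))/p$.
Modulo $p$ we have
\begin{equation}\label{eq:Delta}
\Delta(a+b)\equiv\Delta(a)+\Delta(b)+\sum_{0<i<p}\tfrac1p\tbinom pi a^ib^{p-i},
\qquad
\Delta(ab)\equiv a^p\Delta(b)+b^p\Delta(a).
\end{equation}
Thus $\Delta(d)\equiv1 \pmod{(p,t^{ep})}$, and $(\fS,(d))$ is a prism.
Adjoining to $A$ the $p^n$-th roots of $t,x,y,z$ and of the lifted $p$-basis gives a regular local ring $A_n$, finite and free over $A$.
The $p$-completion $A_\infty$ of $\varinjlim A_n$ is perfectoid, since it corresponds to the perfection of this prism \cite[Lemma~3.9 and Theorem~3.10]{BS}.
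\end{notation}

The next statement is a variant of known tests for perfectoid purity; compare \cite[Proposition~6.5]{BMP} and \cite[Proposition~2.9]{Yos1}.

\begin{proposition}\label{prop:test}
Let $P$ be a faithfully flat perfectoid $A$-algebra with compatible systems of $p$-power roots of $t$ and $f$.
Then $(R,\pi^\alpha)$ is perfectoid pure if and only if
\begin{equation}\label{eq:test}
t^\alpha f^{1-1/p^n}\notin\m P\qquad\text{for all } n\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
Since $R$ is Gorenstein, a linear map $R\to M$ is pure if and only if the socle of $H^3_\m(R)$ survives in $H^3_\m(M)$.
The maps $t^\alpha f^{1-1/p^n}$, $t^\alpha$, $t^\alpha$ form a morphism between the exact sequences
\[
0\to A\xrightarrow{f}A\to R\to0
\qquad\text{and}\qquad
0\to P\xrightarrow{f^{1/p^n}}P\to P/(f^{1/p^n})\to0 .
\]
By flatness, $H^3_\m(P)=0$, and the socle of $H^4_\m(A)$ has annihilator $\m P$ in $H^4_\m(P)$.
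Passing to the colimit over $n$, we see that \eqref{eq:test} is equivalent to the purity of
\begin{equation}\label{eq:pure}
R\to P/(f^{1/p^\infty}),\qquad 1\mapsto t^\alpha .
\end{equation}
The $p$-completion of the target is perfectoid and has the same $H^3_\m$.
This proves the ``if'' part.

Conversely, let $R\to B$, $1\mapsto\varpi^i$, be pure as in the definition.
By Andr\'e's lemma we may assume that $B$ and $P$ are $A_\infty$-algebras, compatibly with the given roots of $t$.
The ring $P$ is a big Cohen--Macaulay algebra over $A$, hence over its finite extension $A_n$, and so it is faithfully flat over the regular ring $A_n$.
Therefore the perfectoid ring $B':=P\widehat\otimes_{A_\infty}B$ is $p$-completely faithfully flat over $B$, and $R\to B'$, $1\mapsto t^\alpha$, is pure.
As $B'$ is reduced, this map factors through \eqref{eq:pure}, which is then pure.
\end{proof}

\subsection{A Fedder-type criterion for arbitrary ramification}

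From here to the end of Section~\ref{sec:D}, the field $K=k$ is algebraically closed and $f_0$ is one of the normal forms of \cite[Section~3]{Art}.

\begin{notation}\label{not:tilt}
For $a\in S$, let $\wt a\in W(k)[[x,y,z]]$ be its coefficientwise Teichm\"uller lift.
After changing $f$ by a multiple of $d$, we have
\[
f=\wt f_0+t\wt f_1+t^2\wt f_2+\cdots,\qquad f_i\in S .
\]
Let $\delta\in S$ and $v_0\in S^\times$ be the images of $\Delta(\wt f_0)$ and $v$.

Choose a $p$-completely faithfully flat perfectoid $A_\infty$-algebra $P$ with a compatible system of $p$-power roots of $f$.
Let $C:=P^\flat$ and $g:=(f,f^{1/p},\dots)\in C$.
There is a Frobenius-equivariant map $\fS\to W(C)$ with $W(C)/(d)=P$.
Hence $C$ is a perfect $t$-torsion free $S[[t]]$-algebra, and $C/tC=P/tP$ is faithfully flat over $S$.
Put
\[
H:=H^3_\n(S),\qquad \cH:=H^3_\n(C),\qquad \zeta:=\frac1{xyz}\in H,
\]
and let $F$ denote the Frobenius actions on $H$ and $\cH$.
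By the faithful flatness of $C/tC$, the module $\cH$ is $t$-torsion free and $H\to\cH/t\cH$ is injective.
The classes $1/(x^ay^bz^c)$ with $a,b,c\ge1$ form a $k$-basis of $H$, and the socle of $H$ is $k\zeta$.
\end{notation}

\begin{remark}\label{rem:normal}
Let $i\ge1$.
We may add multiples of $t^i$ to $x,y,z$ and multiply $f$ by an element of $1+t^i\fS$.
This keeps $f_0,\dots,f_{i-1}$ fixed, replaces $v$ by another unit, and changes $f_i$ by an arbitrary element of the Tjurina ideal $(f_0,\partial_xf_0,\partial_yf_0,\partial_zf_0)$.
\end{remark}

\begin{lemma}\label{lem:tilt}
We have $g\equiv\sum_{i<p}t^ig_i\pmod{t^p}$ with $g_i\in C$, where $g_i=f_i$ for $i\ne e$.
Suppose that $e<p$, and put
\[
\Theta:=f_e^p-v_0^p\delta\in S .
\]
If $1\le j\le e$ and $f_i=0$ for $0<i<j$, then $g_e^p\equiv\Theta\pmod{(t^jf_0^{p-1},t^{j+1})}$.
\end{lemma}

\begin{proof}
The elements $[g]$ and $f$ of $W(C)$ have the same image in $P$, so $[g]=f+dU$ for some $U\in W(C)$.
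Denoting reduction modulo $p$ by a bar, we get $g=\ol f+t^e\ol v\ol U$.
This gives the first assertion, with $g_e=f_e+\ol v\ol U$ when $e<p$.

For the second, apply \eqref{eq:Delta} to $0=\Delta([g])=\Delta(f+dU)$, and to $f\in\wt f_0+t^j\fS$.
We obtain
\[
\ol U^p\equiv-\ol{\Delta(f)}\equiv-\delta\pmod{t^j(f_0,t^j)^{p-1}} .
\]
Since $\ol v^p\equiv v_0^p\pmod{t^p}$ and $j+1\le p$, the assertion follows.
\end{proof}

\begin{definition}
For $\eta,\eta'\in\cH$ and an integer $0\le s\le p-1$, we write $\eta\xrightarrow{s}\eta'$ if
\[
g^{p-1}F(\eta)\equiv ut^s\eta'\pmod{t^{s+1}\cH}\qquad\text{for some }u\in C^\times .
\]
As $F(t\cH)\subseteq t^p\cH$, this relation depends only on $\eta$ and $\eta'$ modulo $t$ and up to units.
For the same reason, $\eta\in t\cH$ forces $\eta'\in t\cH$.
\end{definition}

\begin{theorem}\label{thm:chain}
Suppose that $\zeta=\eta_0\xrightarrow{s_1}\eta_1\xrightarrow{s_2}\eta_2\xrightarrow{s_3}\cdots$, with $\eta_n\notin t\cH$ for infinitely many $n$.
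Then $R$ is perfectoid pure and
\[
\ppt(R,\pi)=1-\sum_{i\ge1}\frac{s_i}{p^i}.
\]
On the other hand, if $\zeta\xrightarrow{p-1}0$, then $R$ is not perfectoid pure.
\end{theorem}

\begin{proof}
Put $q=p^n$.
Since $C/tC=P/tP$, the $n$-th condition in \eqref{eq:test} says that $t^\alpha g^{1-1/q}\zeta\notin t\cH$.
As $F$ is bijective on $\cH$, this is equivalent to
\begin{equation}\label{eq:level}
t^{\alpha q}g^{q-1}F^n(\zeta)\notin t^q\cH .
\end{equation}
The case $\alpha=0$, $n=1$ gives the last assertion.

Given a chain as in the statement, no $\eta_n$ lies in $t\cH$.
Let $a_n:=\sum_{i\le n}s_ip^{n-i}<q$.
By induction, $g^{q-1}F^n(\zeta)$ is a unit multiple of $t^{a_n}\eta_n$ modulo $t^{a_n+1}\cH$.
So for $n$ large enough that $\alpha q\in\Z$, condition \eqref{eq:level} reads $\alpha<1-a_n/q$.
It suffices to check \eqref{eq:test} for large $n$, and the theorem follows.
\end{proof}

If a finite chain starting at $\zeta$ returns to $k^\times\zeta$, it can be repeated periodically.
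We now describe a second way of continuing a chain.
For $\eta\in H$ we always have $\eta\xrightarrow{0}f_0^{p-1}F(\eta)$.
Call $\eta$ \emph{free} if all its iterates under $f_0^{p-1}F$ are nonzero.
A chain that reaches a free class can be continued with zeros.

Each $a\in S$ is uniquely of the form $\sum_\mu\mu a_\mu^p$, where $\mu$ runs over the monomials dividing $(xyz)^{p-1}$.
We call $a_\mu$ the \emph{$\mu$-component} of $a$.
An ideal $\fa\subseteq S$ is \emph{stable} if it is contained in the ideal generated by the components of the elements of $\fa f_0^{p-1}$.
The following lemma plays the role of \cite[Proposition~2.11]{TY}.

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item Let $\fa$ be stable and let $\eta\in H$ satisfy $\fa\eta\ne0$. Then $\fa f_0^{p-1}F(\eta)\ne0$. In particular, $\eta$ is free.
\item If the $\mu$-components of $f_0^{p-1}$ with $\mu\ne(xyz)^{p-1}$ generate $\n$, then $\n$ is stable. In that case every class in $H\setminus k\zeta$ is free.
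\item If $\ol R$ is $F$-pure, then $R$ is perfectoid pure and $\ppt(R,\pi)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the flatness of Frobenius, $\Ann F(\eta)=(\Ann\eta)^{[p]}$.
If this ideal contains $\fa f_0^{p-1}$, then $\Ann\eta$ contains all components of the elements of $\fa f_0^{p-1}$, and so it contains $\fa$.

(2) Each such component is also a component of $xf_0^{p-1}$, $yf_0^{p-1}$, or $zf_0^{p-1}$.

(3) By Fedder's criterion \cite{Fed}, $f_0^{p-1}\notin\n^{[p]}$.
So the unit ideal is stable and $\zeta$ is free.
\end{proof}

\section{Perfectoid pure thresholds of lifts of type \texorpdfstring{$E$}{E}}\label{sec:E}

By Artin's list and Fedder's criterion, the RDPs over $k$ that are not $F$-pure are those of type $E$ listed in this section and those of type $D$ in Notation~\ref{not:D}.

\subsection{Odd characteristic}

\begin{notation}\label{not:odd}
Let $f_0=z^2+Q$ be as in the following table.
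\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|cccc|c|}
\hline
p&3&3&3&3&5\\
\text{type}&E_6^0&E_7^0&E_8^0&E_8^1&E_8^0\\
Q&x^3+y^4&x^3+xy^3&x^3+y^5&x^3+y^5+x^2y^3&x^3+y^5\\ \hline
\end{array}
\]
By Remark~\ref{rem:normal}, we may assume that $f_1,\dots,f_{p-1}\in k[[x,y]]$.
For the type $E_8^0$ we assume further that none of their monomials lies in the Tjurina ideal, which is $(x^3,y^4,z)$ for $p=3$ and $(x^2,y^5,z)$ for $p=5$.

Let $s$ be the least $i\in\{1,\dots,p-1\}$ with $f_i\notin(x^p,y^p)$, and let $s=\infty$ if there is none.
Call $f_i$ \emph{special} if $f_i\in kx^2y^2+(x^3,y^3)$ when $p=3$, and if $f_i\in kxy^4$ when $p=5$.
\end{notation}

\begin{theorem}\label{thm:odd}
In Notation~\ref{not:odd}, the ring $R$ fails to be perfectoid pure exactly when $e\ge p$ and $s=\infty$.
In the remaining cases the threshold is as follows.
\begin{enumerate}
\item If $s<e$, then $\ppt(R,\pi)$ is $1-s/(p-1)$ when $f_s$ is special, and $1-s/p$ otherwise.
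\item If $e\le s$ and $e<p$, then $\ppt(R,\pi)=1-e/p$, with the following exceptions when $p=3$ and $f_e$ is special.
\begin{enumerate}
\item For the type $E_8^1$, it is $1-3e/8$.
\item For the type $E_8^0$, it is $1-4e/9$ if $e=1$ or $f_1=0$, it is $1/8$ if $e=2$ and $f_1\in k^\times x^2y^3$, and it is $2/9$ otherwise.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The ideal $\n$ is stable by Lemma~\ref{lem:stable}(2).
Indeed, up to scalars, the components $z,x,y$ come from $z^4+2z^2Q$ for $p=3$, and from the terms $z^8$, $x^6z^4$, $x^3y^5z^4$ of $f_0^4$ for $p=5$.
Put
\[
\theta:=f_0^{p-2}F(\zeta)=
\begin{cases}
1/(x^3y^3z)&(p=3),\\
3/(x^2y^5z)&(p=5).
\end{cases}
\]
Then $f_0\theta=0$.
For $0<i<p$, we have $f_i\theta=0$ if and only if $f_i\in(x^p,y^p)$, and $f_i\theta\in k\zeta$ if and only if $f_i$ is special.

Let $i=\min\{s,e\}$.
For $0<l<\min\{i,p\}$ the element $g_l=f_l$ kills $F(\zeta)$.
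Expanding $g^{p-1}$, we get $\zeta\xrightarrow{p-1}0$ if $i\ge p$, and $\zeta\xrightarrow{i}g_i\theta$ if $i<p$.
In the first case $R$ is not perfectoid pure.
If $s<e$, then $g_s\theta=f_s\theta$ lies in $k^\times\zeta$ or is free, according as $f_s$ is special or not.
This proves (1).

In the situation of (2), Lemma~\ref{lem:tilt} gives
\begin{equation}\label{eq:eta2}
\zeta\xrightarrow{e}g_e\theta\xrightarrow{0}\eta:=f_0^{p-1}\Theta F(\theta)
=f_0^{p-1}F(f_e\theta)-v_0^pf_0^{p-1}\delta F(\theta).
\end{equation}
If $\eta\notin k\zeta$, then the threshold is $1-e/p$.
Since $v_0^{-p}\Theta+\delta$ is a $p$-th power, we have the following test.
\begin{itemize}
\item[$(*)$] Let $\beta\in H$ be a scalar multiple of a monomial class. Suppose that a monomial $\mu$ occurs in $f_0^{p-1}\delta$, that $\mu F(\beta)\notin k\zeta$, and that no monomial of $f_0^{p-1}$ has the same exponents as $\mu$ modulo $p$. Then $f_0^{p-1}\Theta F(\beta)\notin k\zeta$.
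\end{itemize}
For $p=5$, we apply $(*)$ to $\beta=\theta$ and $\mu=x^9y^{20}z^4$.
The coefficient of $\mu$ in $f_0^4\delta$ is $9!/(5\cdot2!\,3!\,4!)=252\ne0$.
The monomials of $f_0^4$ are the $z^{2a}x^{3b}y^{5c}$ with $a+b+c=4$, and a congruence with $\mu$ would require $(a,b)=(2,3)$, which is impossible.

Now let $p=3$, and let $\delta_Q\in S$ be the image of $\Delta(\wt Q)$.
Then $\delta=\delta_Q+z^2Q^2+z^4Q$, so that modulo $z^3$
\begin{equation}\label{eq:p3}
f_0\delta\equiv z^2(\delta_Q+Q^3)+Q\delta_Q,
\qquad
f_0^2\delta\equiv z^2(2Q\delta_Q+Q^4)+Q^2\delta_Q .
\end{equation}
If $Q$ is a sum of two monomials, then $\delta_Q$ is their product times $Q$.
For $E_8^1$ we have $\delta_Q\equiv x^6y^5+x^8y^3+x^7y^6+2x^5y^8$ modulo $(x^9,y^9)$.
Hence, modulo $(x^9,y^9)$, we find $Q^3\equiv Q^2\delta_Q\equiv0$ and
\[
Q\delta_Q\equiv 2x^6y^8,\quad 2x^8y^6,\quad 0,\quad x^8y^8
\qquad\text{for } E_6^0,\ E_7^0,\ E_8^0,\ E_8^1,\text{ respectively}.
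\]
For $E_6^0$ and $E_7^0$, the test $(*)$ applies to $\beta=\theta$ with $\mu=x^6y^8z^2$ and $\mu=x^8y^6z^2$, respectively.

For $E_8^0$ and $E_8^1$, the last term of \eqref{eq:eta2} lies in $k\zeta$, and it is nonzero only for $E_8^1$.
If $f_e$ is not special, then $f_0^2F(f_e\theta)\notin k\zeta$ by Lemma~\ref{lem:stable}(1), so $\eta\notin k\zeta$.
Suppose that $f_e$ is special, say $f_e\theta=c\zeta$ with $c\in k$.
Then $f_0^2F(f_e\theta)=0$.
For $E_8^1$ we obtain the cycle $\zeta\xrightarrow{e}g_e\theta\xrightarrow{0}\zeta$, which proves (a).

For $E_8^0$ we have $\eta=0$, and we need the next power of $t$.
Put $\beta:=1/(x^3y^4z)$.
By \eqref{eq:p3},
\[
f_0\Theta F(\theta)=c^3f_0F(\zeta)-v_0^3f_0\delta F(\theta)=(c^3y-v_0^3)\beta ,
\]
which is a unit multiple of $\beta$.
Let $j=2$ if $e=2$ and $f_1=0$, and let $j=1$ otherwise.
Then $g^2\equiv f_0^2+2t^jf_0g_j\pmod{t^{j+1}}$.
Since $f_0^3F(\theta)=0$, Lemma~\ref{lem:tilt} shows that
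\[
g^2F(g_e\theta)\equiv g^2\Theta F(\theta)\equiv 2t^jg_jf_0\Theta F(\theta)\pmod{t^{j+1}\cH}.
\]
Thus $\zeta\xrightarrow{e}g_e\theta\xrightarrow{j}g_j\beta$.

If $j<e$, then $(e,j)=(2,1)$, and $g_1=f_1$ is a nonzero linear combination of $y^3,xy^3,x^2y^3$.
When $f_1\in k^\times x^2y^3$, the class $f_1\beta$ lies in $k^\times\zeta$, and the threshold is $1-7/8$.
Otherwise $f_1\beta$ is free, and the threshold is $1-7/9$.

If $j=e$, then $g_e\beta\xrightarrow{0}f_0^2\Theta F(\beta)$.
By \eqref{eq:p3}, the monomial $\mu=x^6y^{10}z^2$ has coefficient $1$ in $f_0^2\delta$, and $\mu F(\beta)=1/(x^3y^2z)$.
The test $(*)$ shows that $f_0^2\Theta F(\beta)$ is free, so the threshold is $1-e/3-e/9$.
\end{proof}

\subsection{Characteristic two}

Here $f_0=z^2+x^3+Q$, with $Q$ as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c||c|c|}
\hline
E_6^0&y^2z&E_8^0&y^5\\
E_7^0&xy^3&E_8^1&y^5+xy^3z\\
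E_7^1&xy^3+x^2yz&E_8^2&y^5+xy^2z\\
E_7^2&xy^3+y^3z&E_8^3&y^5+y^3z\\ \hline
\end{array}
\]

\begin{proposition}\label{prop:E2}
Let $p=2$ and let $f_0$ be one of these equations.
\begin{enumerate}
\item \textup{(\cite[Proposition~3.4 and Table~1]{TY})} If $e=1$, then $R$ is perfectoid pure and $\ppt(R,\pi)\in\{\frac12,\frac13,\frac14,\frac17,\frac18\}$.
\item If $e\ge2$, then $R$ is perfectoid pure if and only if $f_1\notin\n^{[2]}$. In that case
\[
\ppt(R,\pi)=
\begin{cases}
0&\text{if } f_1\in k^\times xyz+\n^{[2]},\\
1/4&\text{if $f_1\in k^\times xz+kxyz+\n^{[2]}$ and the type is $E_8^0$},\\
1/3&\text{if $f_1\in k^\times xz+kxyz+\n^{[2]}$ and the type is $E_8^1$},\\
1/2&\text{otherwise}.
\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
If $e=1$, then $R$ is a $W(k)$-lift and $\pi$ is a unit multiple of $p$.
By Andr\'e's lemma $\ppt(R,\pi)=\ppt(R,p)$, so the cited result applies.

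If $e\ge2$, then $\zeta\xrightarrow{1}\eta:=f_1F(\zeta)$.
Theorem~\ref{thm:chain} shows that $R$ is not perfectoid pure when $\eta=0$, and that the threshold is $0$ when $\eta\in k^\times\zeta$.
Suppose that $\eta\notin k\zeta$.
For the types other than $E_8^0$ and $E_8^1$, Lemma~\ref{lem:stable}(2) applies, so the threshold is $1/2$.

For $E_8^0$ and $E_8^1$, the ideal $\fb=(x,y^2,z)$ is stable, because its generators are components of $zf_0$.
So the threshold is $1/2$ unless $\fb\eta=0$, that is, unless $f_1\in k^\times xz+kxyz+\n^{[2]}$.
In this remaining case $\eta$ is a unit multiple of $\beta=1/(xy^2z)$.
For $E_8^1$ we have $\beta\xrightarrow{0}\zeta$, which gives $1/3$.
For $E_8^0$ we have $f_0F(\beta)=0$, so $\beta\xrightarrow{1}f_1F(\beta)$.
The last class involves $1/(xy^4z)$ and is therefore not killed by $\fb$.
This gives $1/4$.
\end{proof}

\section{A closed formula for the types \texorpdfstring{$D^r_{2n}$}{D(2n,r)} and \texorpdfstring{$D^r_{2n+1}$}{D(2n+1,r)}}\label{sec:D}

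In this section $p=2$.

\subsection{The binary digits of the threshold}

Put $\gamma:=v_0$ if $e=1$ and $\gamma:=0$ if $e\ge2$, and set $\Theta:=f_1^2+\gamma^2\delta$.
By Lemma~\ref{lem:tilt}, for every $e$ we have
\begin{equation}\label{eq:g2}
g\equiv f_0+tg_1\pmod{t^2},\qquad g_1^2\equiv\Theta\pmod{(tf_0,t^2)} .
\end{equation}
Starting from $\xi_0:=F(\zeta)$, we define $\xi_i\in H$ and $c_i\in\{0,1\}$ by
\[
(c_{i+1},\xi_{i+1}):=
\begin{cases}
(1,\ F(f_0\xi_i))&\text{if } f_0\xi_i\ne0,\\
(0,\ \Theta F(\xi_i))&\text{if } f_0\xi_i=0 .
\end{cases}
\]
For $e=1$, the next proposition is a reformulation of \cite[Theorem~2.5 and Proposition~2.9]{TY}.

\begin{proposition}\label{prop:digits}
If $c_i=1$ for infinitely many $i$, then $R$ is perfectoid pure and $\ppt(R,\pi)=\sum_{i\ge1}c_i2^{-i}$.
\end{proposition}

\begin{proof}
Let $\eta_0=\zeta$.
For $i\ge1$, put $\eta_i=f_0\xi_{i-1}$ if $c_i=1$, and $\eta_i=g_1\xi_{i-1}$ if $c_i=0$.
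We claim that $gF(\eta_i)\equiv g\xi_i\pmod{t^2\cH}$.
If $i=0$ or $c_i=1$, then $F(\eta_i)=\xi_i$.
If $c_i=0$, then \eqref{eq:g2} shows that the difference of the two sides lies in $(tf_0^2,t^2)F(\xi_{i-1})$, and $f_0^2F(\xi_{i-1})=F(f_0\xi_{i-1})=0$.
This proves the claim.

Since $g\xi_i\equiv f_0\xi_i+tg_1\xi_i \pmod{t^2\cH}$, we get $\eta_i\xrightarrow{1-c_{i+1}}\eta_{i+1}$.
Moreover $\eta_i\notin t\cH$ whenever $c_i=1$, so Theorem~\ref{thm:chain} applies.
\end{proof}

\subsection{The threshold of an arbitrary lift}

\begin{notation}\label{not:D}
Let $0\le r\le n-2$ and $m:=n-r$.
The equations of the types $D^r_{2n}$ and $D^r_{2n+1}$ are
\[
f_0=z^2+x^2y+w,\qquad w=y^n\chi+\kappa\,y^mxz ,
\]
where $\chi=x$ for $D^r_{2n}$ and $\chi=z$ for $D^r_{2n+1}$, and where $\kappa=0$ if $r=0$ and $\kappa=1$ otherwise.
(The omitted case $r=n-1$ is $F$-pure.)
Write
\[
f_1\equiv a_0+a_1x+a_2z+a_3xz\pmod{(x^2,z^2)},\qquad a_i\in k[[y]],
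\]
and put
\[
\ell:=\max\bigl\{1,\ \min\{\ord a_0,\ord a_1,\ord a_2\}\bigr\}\in\Z_{\ge1}\cup\{\infty\},
\qquad
\nu:=\min\{2\ell,n\}.
\]
\end{notation}

\begin{theorem}\label{thm:D}
In Notation~\ref{not:D}, the following hold.
\begin{enumerate}
\item If $a_3(0)\ne0$, then $R$ is perfectoid pure and $\ppt(R,\pi)=\lambda(m,\lfloor\nu/2\rfloor)$.
\item If $a_3(0)=0$ and $e=1$, then $R$ is perfectoid pure and $\ppt(R,\pi)=\lambda(2m-1,\nu-1)$.
\item Let $a_3(0)=0$ and $e\ge2$. If $\ell=1$, then $\ppt(R,\pi)=1/2$. If $\ell\ge2$ and $\ord a_3=1$, then $\ppt(R,\pi)=0$. The ring $R$ is perfectoid pure in these two cases and in no other.
\end{enumerate}
\end{theorem}

The ideal $\fa:=(x,z)$ is stable, since $z$ and $x$ are the $\chi$- and $y\chi$-components of $\chi f_0$.
This already gives (3).
Indeed, in that case $\zeta\xrightarrow{1}f_1F(\zeta)$.
If $\ell=1$, this class is not killed by $\fa$.
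If $\ell\ge2$, it equals $a_3/(xy^2z)$, which lies in $k^\times\zeta$ when $\ord a_3=1$ and vanishes otherwise.

We now prepare the proof of (1) and (2).
Put $\epsilon=0$ in case (1) and $\epsilon=1$ in case (2).
We have $(f_0,\partial_yf_0,y)=(x^2,z^2,y)$, so $S/(f_0,\partial_yf_0)$ is generated over $k[[y]]$ by $1,x,z,xz$.
Moreover,
\[
(f_0,\partial_yf_0)\subseteq(x^2,z^2,xyz,y^{n-1})\qquad\text{and}\qquad 2(n-1)\ge n .
\]
Hence adding an element of $(f_0,\partial_yf_0)$ to $f_1$ changes neither $a_3(0)$ nor $\nu$.
By Remark~\ref{rem:normal} we may therefore assume that
\[
f_1=L+a_3xz,\qquad L:=a_0+a_1x+a_2z .
\]
The element $\delta$ is the sum of the pairwise products of the monomials of $f_0$, so $\delta\equiv x^2yz^2+wf_0\pmod{y^{2m}}$.
Therefore
\begin{equation}\label{eq:ThetaD}
\Theta\equiv L^2+Dx^2z^2+\gamma^2wf_0\pmod{y^{2m}},
\qquad D:=a_3^2+\gamma^2y\in y^\epsilon S^\times .
\end{equation}

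The term $\gamma^2wf_0$ produces errors, which we collect in a submodule $M\subseteq H$.
If $\epsilon=1$ and $\ell\ge2$, let $M$ consist of the classes killed by $(y,z^2)$.
Otherwise let $M=0$.
Then
\begin{equation}\label{eq:M}
f_0M=0\qquad\text{and}\qquad\Theta F(M)\subseteq M .
\end{equation}
Indeed, $f_0\in(y,z^2)$.
If $M\ne0$, then $\Theta\in(y^2,yz^2)$, so $(y,z^2)\Theta\subseteq(y^2,z^4)$.

For an integer $\tau\ge2$, put $[\tau]:=1/(x^2y^\tau z^2)$.
We say that $\xi\in H$ has \emph{level} $\tau$ if
\[
\xi=u[\tau]+\theta,\quad\text{where $u\in S^\times$, $f_0\theta=0$, and moreover $\theta\in M$ if $\tau\le m$.}
\]

\begin{lemma}\label{lem:step}
Suppose that $\xi_i$ has level $\tau$.
Then $c_{i+1}=1$ if and only if $\tau>m$.
Furthermore:
\begin{enumerate}
\item[(a)] If $\tau>n$, then $c_l=1$ for all $l\ge i+1$.
\item[(b)] If $m<\tau\le n$, then $\xi_{i+1}$ has level $2(\tau-m)$.
\item[(c)] If $\tau\le m$ and $\tau\le\ell$, then $\xi_{i+1}$ has level $2\tau-\epsilon$.
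\item[(d)] If $\ell<\tau\le m$, then $c_l=1$ for all $l\ge i+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f_0\xi_i=uw[\tau]$, which is nonzero exactly when $\tau>m$.
If $\tau>n$, then $\fa$ kills $y^mxz[\tau]$ but not $y^n\chi[\tau]$.
Thus $f_0\xi_i$ is free, which proves (a).
If $m<\tau\le n$, then $f_0\xi_i=u/(xy^{\tau-m}z)$, which proves (b).

Let $\tau\le m$.
Then $y^{2m}$ and $f_0^2$ kill $F[\tau]=1/(x^4y^{2\tau}z^4)$.
By \eqref{eq:ThetaD} and \eqref{eq:M},
\[
\xi_{i+1}=u^2(L^2+Dx^2z^2)F[\tau]+\theta',
\qquad
\theta':=u^2\gamma^2wf_0F[\tau]+\Theta F(\theta),
\]
and $f_0\theta'=0$.

In case (c) we have $L^2F[\tau]=0$, so the first summand of $\xi_{i+1}$ is a unit multiple of $[2\tau-\epsilon]$.
It remains to check that $\theta'\in M$ when $2\tau-\epsilon\le m$.
Under this assumption $y^\epsilon wF[\tau]=0$.
For $\epsilon=0$ this suffices.
For $\epsilon=1$, the class $wf_0F[\tau]$ is killed by $y$, and also by $z^2$ because $z^2f_0\in(y,z^4)$.
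As $\ell\ge\tau\ge2$, it lies in $M$.

In case (d), consider the terms of $f_0(L^2+Dx^2z^2)$ that have even degree in both $x$ and $z$.
Modulo $(x^4,z^4)$ their sum is
\[
a_0^2z^2+ya_0^2x^2+(a_1^2+ya_2^2)x^2z^2 .
\]
There is no cancellation between $a_1^2$ and $ya_2^2$, so this sum has $y$-order at most $2\ell+1<2\tau$.
Hence $f_0(L^2+Dx^2z^2)F[\tau]$ involves a class $1/(x^ay^bz^c)$ with $a$ and $c$ even.
It follows that $\fa f_0\xi_{i+1}\ne0$, so $f_0\xi_{i+1}$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(1) and (2)]
Let $(N,\rho)=(m,\lfloor\nu/2\rfloor)$ in case (1), and $(N,\rho)=(2m-1,\nu-1)$ in case (2).
Write $j_i=j_i(N)$, and define $b_{i+1}\in\{0,1\}$ by $2j_i=b_{i+1}N+j_{i+1}$.
Then $1/N=\sum_{l\le i}b_l2^{-l}+2^{-i}j_i/N$, and hence
\begin{equation}\label{eq:binary}
\frac1N=\sum_{l\ge1}\frac{b_l}{2^l},
\qquad
\frac{\lceil2^i/N\rceil}{2^i}=\sum_{l\le i}\frac{b_l}{2^l}+\sum_{l>i}\frac1{2^l}.
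\end{equation}
Since $j_i>0$ for all $i$, infinitely many $b_l$ equal $1$.

Put $\tau_i:=2j_i$ in case (1) and $\tau_i:=j_i+1$ in case (2).
In both cases $\tau_0=2$, the inequality $j_i>\rho$ is equivalent to $\tau_i>\nu$, and
\[
(b_{i+1},\tau_{i+1})=
\begin{cases}
(1,\ 2(\tau_i-m))&\text{if }\tau_i>m,\\
(0,\ 2\tau_i-\epsilon)&\text{if }\tau_i\le m .
\end{cases}
\]
If $\tau_i>m$, then $\tau_{i+1}\le\tau_i$, because $2j_i-N\le j_i$.
If $\tau_i\le m$, then $\tau_{i+1}\le2\ell$ is equivalent to $\tau_i\le\ell$.

Let $h\ge1$ be the least index with $\tau_h>\nu$, or $h=\infty$ if there is none.
The class $\xi_0=[2]$ has level $\tau_0$.
By induction, Lemma~\ref{lem:step}(b) and (c) show that $\xi_i$ has level $\tau_i$ and that $c_{i+1}=b_{i+1}$ for all $i<h$.
If $h=\infty$, the threshold is therefore $1/N$ by Proposition~\ref{prop:digits}.

Suppose that $h<\infty$.
Since $\tau_h>\tau_{h-1}$, we have $\tau_{h-1}\le m$.
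If $\tau_{h-1}>\ell$, then (d) gives $c_l=1$ for all $l>h$.
Otherwise (c) shows that $\xi_h$ has level $\tau_h\le2\ell$.
Then $\tau_h>\nu$ forces $\tau_h>n$, and (a) again gives $c_l=1$ for all $l>h$.
By Proposition~\ref{prop:digits} and \eqref{eq:binary}, the threshold is $2^{-h}\lceil2^h/N\rceil=\lambda(N,\rho)$.
\end{proof}

\begin{corollary}\label{cor:D}
The thresholds of the perfectoid pure lifts in Notation~\ref{not:D} form the set displayed in Theorem~\ref{thm:B}.
\end{corollary}

\begin{proof}
The series $f_1$ can be chosen freely.
The possible values of $\nu$ are $n$ and the even integers in $[2,n]$.
They are attained by $f_1=xz+y^\ell$ in case (1) and by $f_1=y^\ell$ in case (2).
Thus $\lfloor\nu/2\rfloor$ runs over the integers in $[1,n/2]$, and $\nu-1$ runs over $n-1$ and the odd integers in $[1,n-1]$.

The first $j_i$ that exceeds a given $\rho\ge1$ equals $2j_{i-1}$, so it is even.
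Hence $\lambda(N,\rho)=\lambda(N,\rho+1)$ for even $\rho$, and the remaining even values of $\rho$ contribute nothing new.
Finally, case (3) contributes $0$ and $1/2=\lambda(m,1)$.
\end{proof}

\section{Imperfect residue fields and the set of thresholds}\label{sec:final}

An RDP can become non-normal under an inseparable extension of its coefficient field.
We avoid this by first moving the coefficient field into general position.
This is a local analogue of the Bertini theorems for canonical threefolds in \cite{IR} and \cite{ST}.

We recall two facts from \cite{Lip}.
For a power series $h$, let $h_{(i)}$ denote its part of degree $i$.
If $h_{(2)}=z^2$, let $h^\circ$ be the sum of the terms of $h$ in $z^2$, $y^2z$, and $y^4$.
By \cite[Section~24]{Lip}, an isolated double point $h$ over an algebraically closed field is an RDP in each of the following cases:
\begin{itemize}
\item[(A)] $h_{(2)}$ is not a square.
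\item[(D)] $h_{(2)}=z^2$, and $h_{(3)}(x,y,0)$ is not a cube.
\item[(E)] $h_{(2)}=z^2$ and $h_{(3)}(x,y,0)=ax^3\ne0$, and either $h^\circ$ is not a square, or $h^\circ=z^2$ and one of $xy^3$, $y^5$ occurs in $h$.
\end{itemize}
In the other direction, over any field:
\begin{itemize}
\item[(N)] If $h$ defines an RDP and $h_{(2)}=z^2$, then $h_{(3)}(x,y,0)\ne0$, and $h$ has a term of weight at most $5$ for the weights $(2,1,3)$ of $(x,y,z)$.
\end{itemize}
Indeed, the blow-up of a rational singularity at its closed point is normal with rational singularities \cite[Propositions~1.2 and~8.1]{Lip}.
If the first assertion of (N) fails, then the blow-up is singular along the exceptional curve.
If the second fails, then the first fails at the origin of the $y$-chart.

\begin{proposition}\label{prop:imperfect}
Let $K$ be an $F$-finite field, let $S=K[[x,y,z]]$, and let $S/(f_0)$ be an RDP.
Then, for a suitable choice of the coordinates, there are an algebraically closed field $k$ and a local homomorphism $\psi\colon S\to k[[x,y,z]]$ fixing $x,y,z$ such that $\psi(f_0)$ defines an RDP.
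\end{proposition}

\begin{proof}
Write $(x_1,x_2,x_3)=(x,y,z)$.
Let $\{\alpha_i\}$ be a $p$-basis of $K$, with dual derivations $\partial_i$.
Take indeterminates $T=(T_{i1},T_{i2},T_{i3})_i$, and let $k\supseteq\ol K$ be an algebraic closure of $K(T)$.
As $K$ is formally \'etale over $\mathbb F_p[\{\alpha_i\}]$, there is a unique continuous $\psi$ that fixes $x,y,z$, induces the inclusion $K\subseteq k$ on residue fields, and satisfies $\psi(\alpha_i)=\alpha_i+\sum_jT_{ij}x_j$.
For $a\in K$ we have
\[
\psi(a)\equiv a+L_a\pmod{(x,y,z)^2},\qquad L_a:=\sum_{i,j}\partial_i(a)T_{ij}x_j ,
\]
and $L_a\ne0$ if $a\notin K^p$.
Put $h:=\psi(f_0)$.

We first show that $h$ has an isolated singularity, for any choice of coordinates.
The map $\psi$ extends to the three-dimensional local ring $S[T]_{\n S[T]}$, and it sends
\[
G_j:=\partial_{x_j}f_0+\sum_iT_{ij}\partial_if_0
\]
to $\partial_{x_j}h$.
It suffices to show that no prime $\mathfrak P\subsetneq\n S[T]$ contains $f_0,G_1,G_2,G_3$.
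Suppose that $\mathfrak P$ does, and let $\mathfrak p=\mathfrak P\cap S\ne\n$.
The ring $S/(f_0)$ is regular at $\mathfrak p$, so by the Jacobian criterion some $\partial_{x_j}f_0$ or some $\partial_if_0$ is not in $\mathfrak p$.
Since $G_j\in\mathfrak P$, it follows that some $\partial_if_0$ is not in $\mathfrak p$.
Then $G_1,G_2,G_3$ are nonconstant linear polynomials over $\kappa(\mathfrak p)$ in disjoint sets of variables.
So $\mathfrak P$ has height at least three, a contradiction.

Next we check that $h$ satisfies (A), (D), or (E) in suitable coordinates.
All scalings and coordinate changes over $K$ below are made before $\psi$ is defined.

\emph{Step 1: the quadratic part.}
We have $h_{(2)}=f_{0,(2)}$.
Unless (A) holds, we may permute the variables and scale $f_0$ so that $f_{0,(2)}=(z+\beta x+\beta'y)^2$ with $\beta,\beta'\in\ol K$.
Suppose that one of these, say $\beta$, is not in $K$.
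Then $p=2$ and $f_{0,(2)}=z^2+ax^2+by^2$ with $a\notin K^2$, and
\[
h_{(3)}=f_{0,(3)}+L_ax^2+L_by^2 .
\]
Write the restriction of $h_{(3)}$ to the plane $z=\beta x+\beta'y$ as $u_0x^3+u_1x^2y+u_2xy^2+u_3y^3$ with $u_l\in\ol K[T]$.
Then $u_1$ involves some $T_{i2}$, whereas $u_0$ and $u_2$ do not.
So $u_1^2\ne u_0u_2$, the restriction is not a cube, and (D) holds.
We may thus assume that $\beta,\beta'\in K$, and then that $f_{0,(2)}=z^2$.

\emph{Step 2: the cubic part.}
Now $h_{(3)}=f_{0,(3)}$.
Unless (D) holds, (N) allows us to assume that $f_{0,(3)}(x,y,0)=a(x+\beta y)^3$ with $a\in K^\times$ and $\beta\in\ol K$.
If $\beta\notin K$, then $p=3$ and $b:=\beta^3\in K\setminus K^3$.
Substitute $x-\beta y$ for $x$ in $h$.
The coefficient of $y^2z$ then lies in $\ol K$.
The coefficient of $y^4$ does not, since up to an element of $\ol K$ it equals
\[
(L_{ab}-bL_a)(-\beta,1,0)=aL_b(-\beta,1,0).
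\]
So $h^\circ$ is not a square, and (E) holds.
We may thus assume that $f_{0,(3)}(x,y,0)=ax^3$.

\emph{Step 3: the remaining terms.}
Now $h^\circ=f_0^\circ$.
Unless (E) holds, $f_0^\circ=(z+\beta y^2)^2$ with $\beta\in\ol K$.
If $\beta\in K$, we change $z$ so that $\beta=0$.
By (N), one of $xy^3$, $y^5$ occurs in $f_0$.
None of its proper divisors occurs in $f_0$, so it also occurs in $h$, and (E) holds.

If $\beta\notin K$, then $p=2$ and $b:=\beta^2\in K\setminus K^2$.
In $h$, the coefficients of $yz^2$ and $y^3z$ lie in $K$, and that of $y^5$ lies in $K+L_b(0,1,0)$.
After substituting $z+\beta y^2$ for $z$, we have $h^\circ=z^2$, and the coefficient of $y^5$ is not in $\ol K$.
So (E) holds again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $R=A/(f)$ be as in Notation~\ref{not:lift}, and take $\psi$ as in Proposition~\ref{prop:imperfect}.
By the formal smoothness of $\cO$, the map $\psi$ lifts to $\fS\to W(k)[[t,x,y,z]]$, fixing $t,x,y,z$.
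Put $A':=W(k)[[t,x,y,z]]/(\psi(d))$ and $R':=A'/(\psi(f))$.
Then $(R',t)$ is a lift of ramification index $e$ of an RDP over $k$.
The map $A\to A'$ sends a regular system of parameters to a regular system of parameters, so it is faithfully flat and $\m A'$ is the maximal ideal.
We can therefore apply Proposition~\ref{prop:test} to $R$ and $R'$ with the same algebra $P$.
It follows that $R$ is perfectoid pure if and only if $R'$ is, and that their thresholds agree.
So we may assume that $K=k$ is algebraically closed.

The $F$-pure RDPs, which include all RDPs for $p\ge7$, give the value $1$ by Lemma~\ref{lem:stable}(3).
For $p=3,5$, the other values are read off from Theorem~\ref{thm:odd}.
Let $p=2$.
Since $1/N=\lambda(N,N)$, Proposition~\ref{prop:E2} and Theorem~\ref{thm:D} show that every threshold lies in $\Lambda\cup\{0\}$, and that $0$ occurs exactly when $e\ge2$.
Conversely, $\lambda(1,\rho)=1$.
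For $N\ge2$, the value $\lambda(N,\rho)$ is attained in type $D^{n-N}_{2n}$ by $f_1=xz+y^\rho$, for any $n\ge\max\{N,2\rho\}$.

The same results show that a lift that is not perfectoid pure exists exactly when $p\le5$ and $e\ge p$.
Finally, let $(V,\pi)$ be a complete discrete valuation ring with residue field $k$ and ramification index $e$.
Any choice of $f_0,\dots,f_{p-1}$ is realized by the flat $V$-algebra $V[[x,y,z]]/(\sum_i\pi^i\wt f_i)$.
Hence every value is attained over $V$.
\end{proof}

\begin{remark}\label{rem:Lambda}
By \eqref{eq:lambda}, the number $\lambda(N,\rho)$ is either a power of $1/2$ or less than $2/N$.
For fixed $N$ it takes finitely many values.
So $\Lambda\cap[\varepsilon,1]$ is finite for every $\varepsilon>0$.
Consequently Theorem~\ref{thm:A} implies Theorem~\ref{thm:TY}, and extends all its conclusions to every $\Sigma_{p,e}$.

If $\lambda(N,\rho)$ is not a unit fraction, then it equals $a/2^i$ with $a\ge3$ and $(a-1)N<2^i$, so it is less than $3/(2N)$.
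Inspecting $N\le19$, one finds that the only such values above $1/13$ are $\lambda(11,8)=3/32$ and $\lambda(13,8)=5/64$.
This gives the initial terms listed in the introduction.
\end{remark}

\begin{example}
The $W(k)$-lift of type $D^r_{2n}$ or $D^r_{2n+1}$ defined by $\wt f_0$ has threshold $\lambda(2(n-r)-1,n-1)$.
For $n=17$ and $r=1,\dots,7$ this gives
\[
\frac1{31},\quad\frac9{256},\quad\frac5{128},\quad\frac{41}{1024},\quad\frac3{64},\quad\frac1{21},\quad\frac{27}{512},
\]
and for $8\le r\le15$ it gives $1/(33-2r)$.
For instance, when $r=3$ the powers of $2$ modulo $27$ are $1,2,4,8,16,5,10,20,\dots$.
They first exceed $16$ at $i=7$, so the threshold is $\lceil128/27\rceil/128$.
All fifteen values agree with \cite[Example~5.2]{TY}.
(They agree with \cite[Theorem~4.7(2)]{TY} when the condition $\alpha_m\ge r$ there is read as $\alpha_{m+1}\ge r$.)
\end{example}

\end{document}
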